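# Infinitely many periodic orbits of prescribed energy in relativistic Kepler problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a relativistic particle in $\mathbb R^N$, $N\ge2$, in a potential with one or several attractive Coulomb singularities. We prove that every regular energy level with bounded Hill region, above an explicit and sharp threshold, carries infinitely many geometrically distinct collision-free periodic orbits. No smallness, symmetry, convexity or nondegeneracy is assumed. Under a mild bound on the non-Coulomb part of the potential, the reciprocals of the actions of these orbits have divergent sum. The best previous non-perturbative result gave one orbit, and for $N\ge 3$ only for energies close to zero.

## 1. Introduction

We study
$$\frac{d}{dt}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=\nabla V(x),\qquad x\in\mathbb R^N,\quad N\ge2, \tag{1}$$
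on a fixed level $h$ of the Hamiltonian
$$\mathcal H(x,p)=\sqrt{m^2c^4+c^2|p|^2}-mc^2-V(x).$$
For $V=\alpha/|x|$, every level $h\in(-mc^2,0)$ carries infinitely many periodic rosettes. We ask whether infinitely many periodic orbits survive a large, non-symmetric change of the potential.

### Previous results

The best non-perturbative result is due to Boscaggin, Feltrin and Papini [BFP3]. They consider $V=\alpha/|x|+W$, satisfying (H2) below and the global condition
$$0<\lambda V(x)\le-\langle\nabla V(x),x\rangle\quad\text{for some }\lambda>0. \tag{2}$$
For $W>0$ they obtain **one** periodic orbit of energy $h$. If $N=2$, this holds for all $h\in(-mc^2,0)$. If $N\geq3$, it holds for $h\in(h^*,0)$, where $h^*\approx-0.003\,mc^2$.

The earlier results at negative energy [BDF, BFP1, BFP2] require a small parameter. Infinitely many solutions are known when the period is prescribed instead of the energy [BDP1, BDP2], and for planar problems whose Hill region has no boundary [BDM, BC].

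Geometrically, we seek closed geodesics of a Jacobi metric that has cylindrical ends and degenerates on the boundary of the Hill region. For complete metrics on $\mathbb R\times S^{N-1}$ asymptotic to the standard one, Tanaka [T] found one closed geodesic. The Gromoll–Meyer criterion [GM, AM] does not apply to the one-centre problem, because the loop space of a sphere has bounded Betti numbers. The recent preprints [O, CDZ] on infinitely many closed geodesics concern smooth metrics on closed manifolds.

### New results

Let $D\subset\mathbb R^N$ be bounded, open and connected, and let $z_1,\dots,z_\nu\in D$ be distinct points, $\nu\geq1$. Let $V$ be $C^2$ on a neighbourhood of $\overline D$ with these points removed, and let $h\in\mathbb R$. We assume:

- **(H1)** $V+h>0$ in $D\setminus\{z_1,\dots,z_\nu\}$, while $V+h=0$ and $\nabla V\neq0$ on $\partial D$.
- **(H2)** Near $z_i$, with $r=|x-z_i|$, we have $V=\alpha_i/r+W_i$, where $\alpha_i>0$ and
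$$r|W_i|+r^2|\nabla W_i|+r^3|D^2W_i|\to0\quad\text{as }r\to0.$$
- **(H3)** $h+mc^2+\liminf_{x\to z_i}W_i(x)>0$ for each $i$.

Let $\mathcal P$ be the set of closed orbits of the Hamiltonian flow in $\{\mathcal H=h\}$ that lie over $\overline D\setminus\{z_1,\dots,z_\nu\}$. These orbits are collision-free. Time shifts and iterates do not count as new orbits, and identifying each orbit with its time reversal at most halves the counts below. Let $A(\gamma)=\oint_\gamma p\,dx>0$ be the action of $\gamma\in\mathcal P$ over its minimal period.

**Theorem A.** *Assume (H1)–(H3).*

*(a) The set $\mathcal P$ is infinite.*

*(b) If moreover $W_i=O(r^{-\beta})$ for some $\beta<1$ and all $i$, then*
$$\sum_{\gamma\in\mathcal P}\frac1{A(\gamma)}=\infty .$$

*(c) If in addition to the hypothesis of (b) no linearized Poincaré map of an orbit in $\mathcal P$ has a root of unity as an eigenvalue, then $\sum_{A(\gamma)\le T}1/A(\gamma)\ge c_*\log T$ for some $c_*>0$ and all large $T$.*

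Let $n(T)$ be the number of orbits of action at most $T$. By partial summation, (b) gives $\limsup n(T)(\log T)^{1+\varepsilon}/T=\infty$ for every $\varepsilon>0$, and (c) gives $\limsup n(T)/T>0$.

**Corollary B.** *In every dimension $N\geq2$, equation (1) has infinitely many periodic orbits of energy $h$ in the following cases.*

1. *$V=\alpha/|x|+W$ satisfies (H2) and (2), $W\geq0$ near $0$, and $h\in(-mc^2,0)$ is arbitrary.*
2. *$V=\sum_i\alpha_i/|x-z_i|+W$, where $\alpha_i>0$, $W\in C^\infty(\mathbb R^N)$, $W(z_i)\ge0$ and $\limsup_{|x|\to\infty}W\le0$, and $-h\in(0,mc^2)$ is a regular value of $V$. This covers almost every $h\in(-mc^2,0)$, and all but finitely many if $W=0$.*

*Proof.* In case 1, $V$ decreases along rays with nonzero derivative and is $O(|x|^{-\lambda})$ at infinity. So $D=\{0\}\cup\{V>-h\}$ satisfies (H1). In case 2, let $D$ be the component of $\{V>-h\}\cup\{z_1,\dots,z_\nu\}$ containing $z_1$. The last sentence follows from Sard's theorem and from the finiteness of the set of critical values of a semialgebraic function. ∎

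Case 1 strengthens Theorem 1.1 and Corollary 2.3 of [BFP3] from one orbit to infinitely many, and removes the restriction $h>h^*$. Their Theorem 2.2 also gives one orbit for some potentials that violate (H3), and we do not treat those. Some hypothesis of this kind is necessary, and the threshold in (H3) is sharp.

**Proposition C.** *Let $V=\alpha e^{-b|x|}/|x|$ with $\alpha,b>0$, and let $h\in(-mc^2,0)$. There are infinitely many periodic orbits of energy $h$ if $h+mc^2>\alpha b$, and none if $h+mc^2\le\alpha b$.*

### Method

We study the total Betti number $b(t)$ of the sublevel of the Maupertuis functional at action $t$, relative to a suitable exit set. There are two competing estimates.

- Any cycle of loops can be pushed out of the Hill region at small cost (§5). Finitely many orbits would therefore force $b(t)$ to be bounded, at least in high degrees.
- Smith theory gives $b(t)\ge b(t/2)$. Great circles traversed an odd number of times, infinitely close to a centre, make this inequality *strict* on a set of levels of positive density (§6). Hence $b(t)$ is unbounded.

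So the critical points at infinity, which are the obstacle in [BFP3], are here the source of the orbits.

The combination of short-lived homology classes with the Smith inequality comes from Shelukhin [S] and Çineli–Ginzburg–Gürel [CGG]. Doubling and odd iterates are also central in [O, CDZ]. The barrier in Lemma 7 is an elementary analogue of the crossing energy of [GG]. Lemma 3 follows [GM], and the planar argument in §7 is in the spirit of Bangert [Ba]. The proofs rely only on the classical facts listed in §3.

## 2. Reduction to a manifold with cylindrical ends

Over $\overline D$, the equation $\mathcal H=h$ is equivalent to
$$|p|^2=F(x),\qquad F=c^{-2}(V+h)(V+h+2mc^2);$$
compare [BDM]. Closed orbits on a regular level, and their actions, depend only on the level set. Put $a_i=\alpha_i/c$. Near $z_i$ we have $r^2F/a_i^2=1+u$, where
$$u=\frac{2r}{\alpha_i}(W_i+h+mc^2)+\frac{r^2}{\alpha_i^2}\Big((W_i+h+mc^2)^2-m^2c^4\Big).$$
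The hypotheses give the following properties.

- $F>0$ in $D\setminus\{z_1,\dots,z_\nu\}$, while $F=0$ and $\nabla F\ne0$ on $\partial D$.
- Near each centre, $u>0$ and $u+r|\nabla u|+r^2|D^2u|\to0$ as $r\to 0$.
- In cases (b) and (c), $u=O(r^\varepsilon)$ for some $\varepsilon>0$.

Only these properties of $F$ will be used. In particular, under (H1) the conclusions of Theorem A also hold for Newton's equation with a Manev or Levi-Civita potential $\alpha/|x|+\alpha'/|x|^2+W$, where $\alpha,\alpha'>0$ and $W$ is $C^2$.

Choose a smooth function $\phi>0$ equal to $a_i^2/r^2$ near $z_i$ and to $1$ near $\partial D$. Put $g=\phi\,|dx|^2$ and $U=F/\phi$. The energy level becomes $|p|_g^2=U$. In the coordinate $s=a_i\log(r_0/r)$, with $r_0$ small, a punctured ball about $z_i$ is the Riemannian product $[0,\infty)\times S_i$. Here $S_i$ is a round $(N-1)$-sphere whose great circles have length $\ell_i=2\pi a_i$.

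Next choose a slightly larger domain $D'\supset\overline D$ with smooth boundary. We require that $F<0$ and $\nabla F\neq0$ on $\overline{D'}\setminus\overline D$, and that $F$ have negative outward derivative on $\partial D'$. A level set of a smooth $C^1$-approximation of $F$ provides such a boundary.

Prolong a thin outer collar of $\partial D'$ to $[0,\infty)\times\partial D'$, with first coordinate $\rho$. Extend $g$ so that it is eventually a product, and set
$$U=\chi(\rho)F-(1-\chi(\rho))(\rho+C).$$
Here $\chi$ is a nonincreasing cutoff, equal to $1$ near $0$ and supported in the thin collar. For large $C$ we have $\partial_\rho U<0$. The energy level is unchanged.

We have obtained a complete connected Riemannian manifold $Q$ and a function $U\in C^2(Q)$. The manifold consists of a compact core and product ends $\mathcal E_0,\mathcal E_1,\dots,\mathcal E_\nu$, each with a coordinate $s\geq0$, such that:

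- **(U1)** On the *collision ends* $\mathcal E_i=[0,\infty)\times S_i$, $i\geq1$, we have $u=U-1>0$. The following suprema over these ends tend to $0$ as $R\to\infty$:
$$\bar u(R)=\sup_{s\ge R}u,\qquad \omega(R)=\sup_{s\ge R}\max\{u,|\nabla U|,|\nabla^2U|\}.$$
In cases (b) and (c), $\bar u$ decays exponentially.
- **(U2)** On $\mathcal E_0$, which is nonempty and possibly disconnected, $U=-s-\text{const}<0$. Moreover $\nabla U\ne0$ on $\{U\le0\}$.

In particular $U$ is bounded above, $\nabla U$ and $\nabla^2U$ are bounded, and $Q$ has positive injectivity radius. The set $\mathcal P$ is the set of closed orbits of
$$\nabla_\tau\dot y=\tfrac12\nabla U(y),\qquad|\dot y|^2=U(y). \tag{3}$$

## 3. The Maupertuis functional

All homology and cohomology has coefficients in $\mathbb F_2$. Let $\Lambda=H^1(\mathbb R/\mathbb Z,Q)$, with its usual complete metric. Define the $C^2$ functionals
$$E(x)=\int_0^1|\dot x|^2,\qquad P(x)=\int_0^1U(x),\qquad M=EP .$$

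Suppose $M(x)>0$ and put $T=\sqrt{E(x)/P(x)}$. At $x$ we have $dM=P\,(dE+T^2dP)$. So $x$ is critical exactly when $y(\tau)=x(\tau/T)$ solves the first equation in (3). In that case $|\dot y|^2-U(y)$ is constant with mean zero, so the second equation holds too. The action is $\int_0^T|\dot y|^2=\sqrt{M(x)}$.

Thus the critical set in $\{M>0\}$ consists of the circles $O(\gamma,n)$ of time shifts of the $n$-th iterate of $\gamma\in\mathcal P$. On $O(\gamma,n)$ we have $\sqrt M=nA(\gamma)$.

If infinitely many orbits have bounded action, all parts of Theorem A hold trivially. **We therefore assume that for each $T$ only finitely many $\gamma\in\mathcal P$ have $A(\gamma)\le T$.** Then
$$\mathcal S=\{nA(\gamma):\gamma\in\mathcal P,\ n\ge1\}\cup\{k\ell_i:1\le i\le\nu,\ k\geq1\}$$
has finitely many points in each bounded interval. For $t>0$ put
$$X^t=\{M<t^2\},\qquad B=\{P<0\}\subset X^t.$$
The group $G=\mathbb Z/2$ acts isometrically on $\Lambda$ by $x\mapsto x(\cdot+\frac12)$. Its fixed points are the doubled loops. Doubling preserves $P$ and multiplies $E$ by $4$, so
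$$\big((X^t)^G,B^G\big)\cong(X^{t/2},B). \tag{4}$$

### Classical facts

Besides the standard deformation lemmas, we use the following.

**(S1) Round spheres** [K, Z]. Let $S$ be a round $(N-1)$-sphere with great circles of length $\ell$. On its loop space let $e(\theta)=\int_0^1|\dot\theta|^2$ and $Y^a=\{e<a^2\}$. The functional $e$ satisfies the Palais–Smale condition, and its positive critical values are $(k\ell)^2$, $k\geq1$. The $k$-fold great circles form a nondegenerate critical manifold, diffeomorphic to the unit tangent bundle $\mathcal V$ of $S$, of index
$$\lambda_k=(2k-1)(N-2).$$
For $(k-1)\ell<a<k\ell<b<(k+1)\ell$, the ordinary and $G$-equivariant cohomology of $(Y^b,Y^a)$ are those of the Thom space of the negative bundle. Moreover $e$ is $\mathbb F_2$-perfect: $H^*(Y^b,Y^a)\to H^*(Y^b)$ is injective. Note that $\dim H_*(\mathcal V)\le4$.

**(S2) Isolated critical points** [C, Ch. I; MW, Ch. 8]. Let $z$ be an isolated critical point of a $C^2$ function $f$ on a Hilbert manifold, whose Hessian is a compact perturbation of a coercive form. Then
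$$C_*(f,z)=H_*(\{f<f(z)\}\cup\{z\},\{f<f(z)\})$$
is finite-dimensional. It equals the corresponding group for the Lyapunov–Schmidt reduction of $f$ to the kernel of the Hessian, shifted by the Morse index. In particular it lies in degrees between the index and the index plus the nullity. The reparametrized negative gradient flow deforms a neighbourhood of $z$ into $\{f<f(z)\}\cup\{z\}$.

**(S3) The fixed-period action** [Bo, Ma]. For fixed $T$, Palais–Smale sequences of $E+T^2P$ whose loops lie in a compact subset of $Q$ have convergent subsequences. At the $n$-th iterate of a periodic solution, the corresponding fixed-period action has nullity at most $2N$ and Morse index $n\hat\imath+O(1)$, for some $\hat\imath\ge0$.

**(S4) Localization** [Br, Ch. VII]. For a pair of invariant open subsets of a finite-dimensional smooth $G$-manifold, restriction to the fixed pair is an isomorphism on Borel cohomology $H_G^i$ for all large $i$.

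### Compactness

**Lemma 1.** *There are $p_0,c_0,C_0>0$ and a complete $C^1$ vector field $Z$ on $Q$, with $|\nabla Z|\le C_0$ everywhere and $|Z|\le C_0$ on $\{U\geq0\}$, such that along the induced flow $\psi$ on $\Lambda$:*

- *$|E'|\le2C_0E$ everywhere;*
- *$P'\le-c_0/2$ where $P\le3p_0$;*
- *$M'\le-c_0E/2$ where $0\le P\le3p_0$.*

*Proof.* Choose $c_0\in(0,\frac13)$ such that $|\nabla U|$ is bounded away from zero on $\{U\le3c_0\}$. Take a smooth $\chi\geq0$ with $\chi(v)=3c_0-v$ for $v\le2c_0$ and $\chi(v)=0$ for $v\geq3c_0$. For large $C$, the field $Z=-C\chi(U)\nabla U$ satisfies $dU(Z)\le U-c_0$ everywhere.

The bounds on $Z$ and $\nabla Z$ follow from (U2), and they imply completeness and the bound on $E'$. Also $P'\le P-c_0$, so $M'\le E\big((2C_0+1)P-c_0\big)$ where $P\ge0$. Choose $p_0$ with $3p_0(2C_0+1)\le c_0/2$. ∎

For $0<p\le3p_0$, the flow $\psi$ preserves $B$ and $X^t\cap\{P<p\}$ in forward time, and carries the second set into the first in bounded time. So the inclusion of the first into the second is a $G$-homotopy equivalence. Put
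$$K^t=X^t\cap\{P>p_0\},\qquad K^t_0=K^t\cap\{P<2p_0\}.$$
By excision,
$$H_*(K^t,K_0^t)\cong H_*(X^t,X^t\cap\{P<2p_0\})\cong H_*(X^t,B). \tag{5}$$
The same holds in equivariant cohomology and for the fixed sets. On $K^t$ we have $E<t^2/p_0$.

**Lemma 2.** *Let $M(x_j)\to t^2$ with $t>0$, and $\|dM(x_j)\|\to0$. After passing to a subsequence, one of the following holds.*

1. *The sequence $x_j$ converges in $\Lambda$.*
2. *The loops $x_j=(s_j,\theta_j)$ lie in one collision end $\mathcal E_i$, $\min s_j\to\infty$, $\theta_j$ converges to a $k$-fold great circle, and $t=k\ell_i$.*

*Proof.* For large $j$ the loop $x_j$ meets $\{U>0\}$, so $\|Z\circ x_j\|_{H^1}\le C(1+\sqrt{E(x_j)})$. If $E(x_j)\to\infty$ along a subsequence, then $P(x_j)\to0$, and Lemma 1 gives $\|dM(x_j)\|\to\infty$. Hence $E(x_j)$ is bounded. As $U$ is bounded above, both $E(x_j)$ and $P(x_j)$ are bounded and bounded away from zero.

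The loops have bounded length. So a subsequence either stays in a compact subset of $Q$ or escapes into a collision end. In the first case we may assume that $E(x_j)/P(x_j)$ converges, and (S3) applies.

In the second case $P(x_j)\to1$ and $dP(x_j)\to0$, so $dE(x_j)\to0$. Testing with $s_j-\int s_j$ gives $\int\dot s_j^2\to0$. Hence $\theta_j$ is a Palais–Smale sequence of $e$ at level $t^2$, and (S1) applies. ∎

Consequently, if $0<a<b$ and $[a,b]\cap\mathcal S=\emptyset$, the inclusion $X^a\subset X^b$ is a $G$-homotopy equivalence.

## 4. The contribution of one critical level

For $O=O(\gamma,n)$ and $t=nA(\gamma)$, put $C_*(O)=H_*(X^t\cup O,X^t)$.

**Lemma 3.** *For each $\gamma\in\mathcal P$ there are constants $\kappa(\gamma),\mu(\gamma),C(\gamma)\geq0$ such that, for all $n$:*

1. *$\dim C_*(O)\le\kappa(\gamma)$, and under the hypothesis of Theorem A(c) one can take $\kappa(\gamma)=2$;*
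2. *$C_j(O)=0$ unless $|j-\mu(\gamma)t|\le C(\gamma)$;*
3. *a neighbourhood of $O$ deforms into $X^t\cup O$ without increasing $M$.*

*Proof.* Let $x\in O(\gamma,1)$ and $x^n(\tau)=x(n\tau)$. Embed $Q$ in a Euclidean space. Choose a smooth $1$-periodic vector function $v$ with $\int\langle x,v\rangle=0$ and $\int\langle\dot x,v\rangle\ne0$. Let $\Gamma_n$ be a small $\mathbb Z/n$-invariant neighbourhood of $x^n$ in the hypersurface
$$\Big\{y\in\Lambda:\int_0^1\langle y(\tau),v(n\tau)\rangle\,d\tau=0\Big\}.$$
The integral $\int\langle y(\tau+\sigma),v(n\tau)\rangle d\tau$ is smooth in $(\sigma,y)$, with nonzero $\sigma$-derivative at $(0,x^n)$. By the implicit function theorem, time shifts identify $S^1\times_{\mathbb Z/n}\Gamma_n$ homeomorphically with a neighbourhood of $O$.

A critical point $y$ of $M|_{\Gamma_n}$ solves an ODE with a Lagrange multiplier, so it is $C^2$. Testing with $\dot y$ shows that the multiplier vanishes. Thus $x^n$ is an isolated critical point of $M|_{\Gamma_n}$. Its Hessian is the restriction of
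$$P\,I_n+2\,dE\cdot dP,$$
where $I_n$ is the Hessian of $E+T^2P$ with $T^2=E(x^n)/P(x^n)$ frozen. So (S2) applies.

The deformation in (S2) is $\mathbb Z/n$-equivariant, which gives assertion 3. The exact sequence of a mapping torus gives
$$\dim C_j(O)\le\dim C_j(M|_{\Gamma_n},x^n)+\dim C_{j-1}(M|_{\Gamma_n},x^n).$$
The Hessian agrees with $PI_n$ on a subspace of codimension at most two in $T_{x^n}\Lambda$. So assertion 2 follows from (S2) and (S3).

For assertion 1, split the complexified tangent space according to the conditions $\xi(\tau+1/n)=\zeta\xi(\tau)$, where $\zeta^n=1$. The splitting is orthogonal for the Hessian. For $\zeta\ne1$, the forms $dE$ and $dP$ and the constraint defining $\Gamma_n$ all vanish on the $\zeta$-summand. A kernel vector in this summand therefore solves the linearized equation, and $\zeta$ is a Floquet multiplier of $\gamma$.

Let $q$ be the least common multiple of the orders of those multipliers that are roots of unity, and let $d=\gcd(n,q)$. The kernel is then fixed by the time shift $d/n$. By uniqueness, the Lyapunov–Schmidt graph in an equivariant chart lies in the fixed set of this shift. That fixed set is a copy of $\Gamma_d$, on which $M$ is multiplied by $(n/d)^2$. Applying (S2) to $\Gamma_n$ and to the fixed set gives
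$$\dim C_*(M|_{\Gamma_n},x^n)=\dim C_*(M|_{\Gamma_d},x^d).$$
Only finitely many $d$ occur, so these dimensions are bounded.

Finally, the kernel of $d^2M(x^n)$ consists of the solutions of the linearization of the periodic problem (3) with free period. Modulo $\dot x^n$, these correspond to fixed vectors of the $n$-th power of the linearized Poincaré map. In case (c) the critical point on $\Gamma_n$ is therefore nondegenerate, and $\dim C_*(O)\le2$. ∎

For $t\in\mathcal S$, choose $\eta_0\in(0,t)$ with $[t-\eta_0,t+\eta_0]\cap\mathcal S=\{t\}$, and put
$$\mathcal L_*(t)=H_*(X^{t+\eta_0},X^t).$$
Since $X^t=\bigcup_{\eta>0} X^{t-\eta}$, inclusion identifies $H_*(X^{t+\eta},X^{t-\eta})$ with $\mathcal L_*(t)$ for $0<\eta\le\eta_0$. The next lemma bounds this group even when the Palais–Smale condition fails.

**Lemma 4.** *For $t\in\mathcal S$ and every $j$,*
$$\dim\mathcal L_j(t)\le\sum_{(\gamma,n):\,nA(\gamma)=t}\dim C_j(O(\gamma,n))+\sum_{(i,k):\,k\ell_i=t}\dim H_{j-\lambda_k}(\mathcal V).$$

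*Proof.* For each critical circle at level $t^2$, take an open neighbourhood as in Lemma 3. For each $i$ with $t\in\ell_i\mathbb N$, take the set $\mathcal U_i$ of loops in $\mathcal E_i$ with $\min s>R$, where $R$ is large and is fixed below. We may assume that these finitely many open sets are disjoint. Let $\mathcal U$ be their union.

Use smaller neighbourhoods, and $R+1$ in place of $R$, to obtain $\mathcal U'\subset\mathcal U$ at positive distance from $\Lambda\setminus\mathcal U$. By Lemma 2, $\|dM\|$ is bounded away from zero near the level $t^2$ outside $\mathcal U'$. Hence, for small $\eta\le\eta_0/2$, the normalized negative gradient flow deforms $X^{t+\eta}$ into $X^{t-\eta}\cup(\mathcal U\cap X^{t+\eta})$. By excision,
$$H_*(\mathcal U\cap X^{t+\eta},\mathcal U\cap X^{t-\eta})\to\mathcal L_*(t)$$
is onto. The summand belonging to a circle $O$ maps through $C_*(O)$, by Lemma 3. It remains to show that the summand belonging to $\mathcal U_i$, where $t=k\ell_i$, maps through $H_{*-\lambda_k}(\mathcal V)$.

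By the Morse–Bott and Palais–Smale properties in (S1), there are $\sigma\in(0,t^2/2)$ and $c_1\in(0,2]$ such that
$$\|\nabla e\|^2\ge c_1(t^2-e)\quad\text{where }t^2-2\sigma\le e\le t^2. \tag{6}$$
We fix $R$ so large that $\omega=\omega(R-1)$ satisfies
$$2\omega t^2\le c_1,\qquad(1+\omega)(t^2-\sigma)<t^2,\qquad(1+\omega)(t+\eta_0/2)^2<(t+\eta_0)^2. \tag{7}$$
On $\mathcal U_i$ we have $E\le M\le(1+\omega)E$.

At a point with $s>R$, apply Taylor's formula to $u>0$ along the geodesic of length $|\nabla U|/\omega\le1$ in the direction $-\nabla U$. This gives
$$|\nabla U|^2\le2\omega u. \tag{8}$$

Consider the semiflow on $\mathcal U_i$ generated by
$$\xi(s,\theta)=\Big(-\big(s-\textstyle\int s\big),\,-\nabla e(\theta)\Big).$$
It preserves $\mathcal U_i$. Put $\Delta^2=-dE(\xi)=2\int\dot s^2+\|\nabla e\|^2$. Wirtinger's inequality gives $\|\xi\|_{L^2}\le\Delta$, so by (8)
$$|dP(\xi)|\le\sqrt{2\omega(P-1)}\,\Delta .$$
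We also have
$$\Delta^2\geq c_1(t^2-E)\quad\text{where }t^2-\sigma\le E\le t^2. \tag{9}$$
Indeed, this is immediate if $\int\dot s^2\geq\sigma$, and it follows from (6) otherwise.

Suppose that $E\ge t^2-\sigma$ and $M\le t^2$. Then $E(P-1)\le t^2-E\le\Delta^2/c_1$, and therefore
$$dM(\xi)\le-\Delta^2+\sqrt{2\omega E\cdot E(P-1)}\,\Delta\le\Big(-1+\sqrt{2\omega t^2/c_1}\Big)\Delta^2\le0 .$$
So along a trajectory starting in $X^{t-\eta}$, the value of $M$ does not increase until $E$ reaches $t^2-\sigma$. From then on $M<t^2$, by (7). By (9), all such trajectories satisfy $E<t^2-\sigma$ after a common finite time. Trajectories starting in $X^{t+\eta}$ stay in $X^{t+\eta_0}$, again by (7).

Follow the semiflow for that time, and then contract $s$ linearly to the constant $R+1$. The second step does not increase $E$. Together they form a homotopy of maps of pairs
$$(\mathcal U_i\cap X^{t+\eta},\mathcal U_i\cap X^{t-\eta})\to(X^{t+\eta_0},X^t),$$
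from the inclusion to a map that factors through $(Y^{t+\eta},\{e<t^2-\sigma\})$. By (S1), this last pair has homology $H_{*-\lambda_k}(\mathcal V)$. ∎

## 5. Every homology class dies quickly

**Lemma 5.** *There are $t_0>0$ and a nondecreasing function $L(t)=o(t)$ such that*
$$H_*(X^t,B)\to H_*(X^{t+L(t)},B)$$
*is zero for $t\geq t_0$. In cases (b) and (c), $L$ can be taken constant.*

*Proof.* **Step 1: passing to loops with free period.** For $x\in\Lambda$ and $T>0$, put $y(\tau)=x(\tau/T)$ and
$$\mathcal A(y)=\frac12\int_0^T\big(|\dot y|^2+U(y)\big)\,d\tau=\frac12\Big(\frac{E(x)}T+TP(x)\Big).$$
This functional is additive under concatenation. If $\mathcal A(y)<a$ with $a>0$, then $x\in X^a$. If $\mathcal A(y)<0$, then $x\in B$.

By (5), a class in $H_*(X^t,B)$ corresponds to a relative cycle of $(K^t,K_0^t)$. Add to this cycle the trace of its boundary under $\psi$, over a time interval of length $2(1+2p_0)/c_0$. By Lemma 1 we obtain a representative of the class on which $E\le C_1t^2$, and whose boundary lies in $\{P\le-1\}$. The constant $C_1$ is independent of $t$ and of the class.

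Put $C_2=C_1+3$, and give each loop of this representative the period
$$T(x)=t/\max\{P(x),1/C_2\}\le C_2t .$$
If $P\geq1/C_2$, then $\mathcal A=\frac12(M/t+t)<t$. Otherwise $\mathcal A<\frac12(t+C_2tP)$. Hence $\mathcal A<t$ on the chain, and $\mathcal A<-t$ on its boundary.

It now suffices to deform this compact family of loops into $\{\mathcal A<0\}$ while raising $\mathcal A$ by at most $L(t)$. Once $L(t)\le t$, the boundary stays in $B$ throughout.

**Step 2: bringing the base point out of the collision ends.** Parametrize $y$ on $[-T/2,T/2]$, and let $f(\tau)=(1+|\tau|)^{1/3}-1$. Wherever $y(\tau)=(s(\tau),\theta(\tau))$ lies in a collision end, replace $s(\tau)$ by
$$\min\{s(\tau),\rho+f(\tau)\}.$$
Let $\rho$ decrease to $0$ from a value so large that the family is unchanged. This is a continuous deformation, because taking minima is continuous on $H^1$.

Where the loop changes, $\dot s^2$ is replaced by $\dot f^2$, and a value $U>1$ is replaced by a value at most $1+\bar u(f)$. Since $\int_{\mathbb R}\dot f^2<1$, the increase of $\mathcal A$ is at most
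$$1+\int_0^{C_2t}\bar u(f(\tau))\,d\tau .$$
At the end, the base point $q=y(0)$ lies in the union $Q_0$ of the compact core and $\mathcal E_0$.

**Step 3: attaching paths to $\{U<0\}$.** Cover $Q_0$ by $O_0=\{U<0\}$ and finitely many small balls $O_1,\dots,O_r$. For $q\in O_j$, choose a path $w_j(q,\cdot):[0,1]\to Q$ from $q$ to a point of $\{U<0\}$. We take these paths smooth in $q$ and of uniformly bounded speed, and constant for $j=0$. Choose continuous functions $\chi_j:Q_0\to[0,1]$, supported in $O_j$, with $\max_j\chi_j=1$.

For $\rho\in[0,1]$, insert $r+1$ successive loops at the base point. The $j$-th loop follows $w_j(q,\cdot)$ at a uniform rate from parameter $0$ to parameter $\rho\min\{1,2\chi_j(q)\}$ in time $\rho$, and returns in the same way. It is constant if $q\notin O_j$. The speeds are bounded and $U$ is bounded above. So as $\rho$ goes from $0$ to $1$, the value of $\mathcal A$ rises by at most a constant depending only on $(Q,U)$.

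Finally, insert at the tip of the $j$-th loop a pause of length $\rho'\max\{0,2\chi_j(q)-1\}$, and let $\rho'$ increase from $0$. Pauses of positive length occur only at points where $U<0$, and at least one pause has length $\rho'$. So $\mathcal A$ decreases to $-\infty$, uniformly on the compact family.

After rescaling to period $1$, these operations are continuous in $H^1$. Indeed, the inserted pieces have bounded speed, and translations and dilations act continuously on $L^2$.

The lemma follows with
$$L(t)=C+\int_0^{C_2t}\bar u(f(\tau))\,d\tau .$$
By (U1) this is $o(t)$, and it is bounded when $\bar u$ decays exponentially. ∎

For $t\notin\mathcal S$ and $j\geq0$, define
$$b_j(t)=\sum_{i\geq j}\dim H_i(X^t,B).$$
By Lemma 5, the boundary map $H_{*+1}(X^{t+L(t)},X^t)\to H_*(X^t,B)$ is onto for $t\geq t_0$. Therefore
$$b_0(t)\le\sum_{a\in\mathcal S\cap[t,\,t+L(t)]}\dim\mathcal L_*(a)\qquad(t\geq t_0). \tag{10}$$
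Together with Lemmas 3 and 4, this shows that $b_0(t)$ is finite for $t\geq t_0$. The exact sequence of a triple then gives finiteness for all $t>0$.

## 6. Doubling forces the homology to grow

Write $H_G^*(\mathrm{pt})=\mathbb F_2[w]$. A class is called *torsion* if it is annihilated by a power of $w$. Note that $t\notin\mathcal S$ implies $t/2\notin\mathcal S$.

**Lemma 6.** *For $t\notin\mathcal S$ we have $b_j(t)\geq b_j(t/2)$. The inequality is strict if $H_G^*(X^t,B)$ contains a nonzero torsion class of degree at least $j$.*

*Proof.* We first extend (S4) to $(X^t,B)$. Choose $t'>t$ with $[t,t']\cap\mathcal S=\emptyset$. By §3, the inclusion
$$(K^t,K^t_0)\to(X^{t'},X^{t'}\cap\{P<3p_0\}) \tag{11}$$
induces isomorphisms in $H_G^*$, both for the pairs and for their fixed pairs. These groups are those of $(X^t,B)$ and of its fixed pair.

Since $E$ is bounded on $K^t$, for large $n$ we can apply the standard homotopy to geodesic polygons with vertices at the times $i/(2n)$. It is equivariant, does not increase $E$, and changes $P$ by $O(n^{-1/2})$. So (11) is $G$-homotopic to a map that factors through a pair of invariant open subsets of $Q^{2n}$. A retract of an isomorphism is an isomorphism. By (S4) and (4), the restriction map
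$$H^*_G(X^t,B)\to H^*(X^{t/2},B)\otimes\mathbb F_2[w] \tag{12}$$
is therefore an isomorphism in all large degrees.

Let $d_i=\dim H^i_G(X^t,B)$, and let $k_i$ be the dimension of the kernel of $w$ on this group. The Gysin sequence
$$H_G^{i-1}\xrightarrow{w}H_G^i\to H^i\to H_G^i\xrightarrow{w}H_G^{i+1}$$
of $(X^t,B)$ shows inductively that $d_i$ is finite, and that
$$\dim H^i(X^t,B)=d_i-d_{i-1}+k_{i-1}+k_i .$$
For large $i$, (12) gives $k_i=0$ and $d_i=b_0(t/2)$. Summing over $i\geq j$, we obtain
$$b_j(t)=b_0(t/2)-d_{j-1}+k_{j-1}+2\sum_{i\geq j}k_i .$$

Now consider multiplication by a high power of $w$ on $H_G^{j-1}(X^t,B)$. Its kernel has dimension at most $\sum_{i\geq j-1}k_i$. Since (12) is injective in large degrees, its rank is at most the dimension of the target of (12) in degree $j-1$. That dimension is $b_0(t/2)-b_j(t/2)$. Thus
$$d_{j-1}\le b_0(t/2)-b_j(t/2)+\sum_{i\ge j-1}k_i,$$
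and so $b_j(t)\geq b_j(t/2)+\sum_{i\geq j}k_i$. A nonzero torsion class of degree at least $j$ makes the last sum positive. ∎

Put $\ell=\ell_1$. The essential point of the next lemma is that $\delta$ does not depend on $k$.

**Lemma 7.** *There is $\delta>0$ such that, for every odd $k$ and every $t\in(k\ell,k\ell+\delta)$, the group $H_G^{\lambda_k}(X^t,B)$ contains a nonzero torsion class.*

*Proof.* Let $u_0>0$ be the minimum of $u$ on $[0,1]\times S_1$, and put
$$\delta=\tfrac14\min\{\ell,\ \ell u_0/4,\ \sqrt{u_0}\}.$$
Write $a=k\ell$. Define a closed invariant subset of $X^t$ by
$$\mathcal N=\{x\in X^t:\ x=(s,\theta)\text{ lies in }\mathcal E_1,\ \ e(\theta)\geq(a-\delta)^2\}.$$

We claim that $\min s>0$ on $\mathcal N$. For loops in $\mathcal E_1$ we have $M=e(\theta)+\int\dot s^2+E\int u$. So on $\mathcal N$,
$$\int(\dot s^2+Eu)<(a+\delta)^2-(a-\delta)^2=4a\delta,\qquad E\geq a^2/4. \tag{13}$$
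Suppose $\min s=0$. If $s\le1$ throughout, then $E\int u\geq a\ell u_0/4\ge4a\delta$. Otherwise $s$ crosses $[0,1]$, and
$$\int(\dot s^2+Eu)\geq2\sqrt E\int|\dot s|\sqrt u\geq a\sqrt{u_0}\geq4a\delta .$$
Both cases contradict (13), which proves the claim.

Thus $\mathcal N$ lies in the open set $\mathcal O\subset X^t$ of loops in $(0,\infty)\times S_1$. The projection $\pi(s,\theta)=\theta$ is an equivariant map
$$(\mathcal O,\mathcal O\setminus\mathcal N)\to(Y^t,Y^{a-\delta}).$$
Using excision and $B\cap\mathcal N=\emptyset$, we obtain an $\mathbb F_2[w]$-linear map
$$\Psi:H_G^*(Y^t,Y^{a-\delta})\to H^*_G(\mathcal O,\mathcal O\setminus\mathcal N)\cong H_G^*(X^t,X^t\setminus\mathcal N)\to H_G^*(X^t,B).$$

Since $k$ is odd, $G$ acts freely on the $k$-fold great circles. By (S1), the source of $\Psi$ is $H^{*-\lambda_k}(\mathcal V/G)$, which vanishes in large degrees. So the equivariant Thom class $\Theta$ is torsion, and so is $\Psi(\Theta)$.

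To see that $\Psi(\Theta)\ne0$, fix $t'\in(a,t)$. For large $R$, the map $\iota(\theta)=(R,\theta)$ sends $Y^{t'}$ into $\mathcal O$, and $\pi\circ\iota$ is the inclusion. Hence $\iota^*\Psi(\Theta)$ is the restriction of $\Theta$ to $Y^{t'}$. By perfectness, this restriction is nonzero even in ordinary cohomology. ∎

Choose an integer $q\geq1$ with $2^{-q}\le\delta/\ell$, and put $T_r=2^{r(q+1)}\ell$.

**Proposition 8.** *For all large $r$, we have $b_0(t)\geq2^{-q-2}r$ on a subset of $(0,T_r)$ of measure at least $T_r/2$. If $N\geq3$, then $b_j$ is unbounded for every $j$.*

*Proof.* Let $t\in(0,T_r)\setminus\mathcal S$. Write $t=\ell(n+\xi)$, with $n$ an integer and $0<\xi<1$. Divide the $r(q+1)$ binary digits of $n$ into $r$ consecutive blocks of length $q+1$. Call a block *good* if it equals $10\cdots0$.

If a good block has its leading digit in position $p$, then $k=\lfloor n/2^p\rfloor$ is odd and $t/2^p\in(k\ell,k\ell+\delta)$. Apply Lemmas 6 and 7 along the sequence $t,t/2,t/4,\dots$. It follows that $b_j(t)$ is at least the number of good blocks for which $\lambda_k\geq j$.

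For $j=0$, every good block counts. If $t$ is uniformly distributed in $(0,T_r)$, the blocks are independent, and each is good with probability $2^{-q-1}$. The law of large numbers gives the first assertion.

If $N\geq3$, then $\lambda_k<j$ for only finitely many $k$, and different good blocks give different $k$. Taking all $r$ blocks good and letting $r\to\infty$ gives the second assertion. ∎

## 7. Proofs of the main results

### Theorem A(b)

Here $L$ is a positive constant. Suppose that $\sum1/A(\gamma)<\infty$. Choose a finite set $\mathcal P_0\subset\mathcal P$ with
$$\sum_{\gamma\notin\mathcal P_0}\frac1{A(\gamma)}<\frac1{8L}.$$
Consider those $t\in(0,T)$ for which $[t,t+L]$ contains a multiple of $A(\gamma)$ for some $\gamma\notin\mathcal P_0$. They form a set of measure at most
$$L\sum_{\gamma\notin\mathcal P_0}\frac{T+L}{A(\gamma)}\le\frac{T+L}8 .$$
For every other $t\in[t_0,T)\setminus\mathcal S$, inequality (10) and Lemmas 3 and 4 give
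$$b_0(t)\le\sum_{\gamma\in\mathcal P_0}\kappa(\gamma)\Big(\frac L{A(\gamma)}+1\Big)+4\sum_{i=1}^\nu\Big(\frac L{\ell_i}+1\Big).$$
The right side is independent of $t$ and $T$. Taking $T=T_r$ with $r$ large contradicts Proposition 8. ∎

### Theorem A(c)

Integrate (10) and use $\kappa(\gamma)=2$. This gives
$$\int_{t_0}^{T_r}b_0(t)\,dt\le L(T_r+L)\Big(\sum_{A(\gamma)\le T_r+L}\frac2{A(\gamma)}+\sum_{i=1}^\nu\frac4{\ell_i}\Big).$$
By Proposition 8, the left side is at least $2^{-q-2}r\,(T_r/2-t_0)$. So the sum over $\gamma$ is at least a positive multiple of $r$ for large $r$. Since $\log T_r$ is an affine function of $r$, the assertion follows by monotonicity in $T$. ∎

### Theorem A(a)

It remains to treat the situation where we only know that $L(t)=o(t)$.

**The case $N\geq3$.** Suppose that $\mathcal P$ is finite. By Lemmas 3 and 4, the sum of $\dim\mathcal L_*(a)$ over any interval of length one is bounded. Moreover, there are a finite set $\Pi\subset[0,\infty)$ and a constant $C_3$ such that
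$$\mathcal L_i(a)\neq0\quad\Longrightarrow\quad|i-\mu a|\le C_3\ \text{ for some }\mu\in\Pi .$$
The set $\Pi$ consists of the numbers $\mu(\gamma)$ and the numbers $2(N-2)/\ell_1,\dots,2(N-2)/\ell_\nu$.

Suppose that
$$i>C_3,\qquad a<d\le a+1+L(a+1),\qquad\mathcal L_i(a)\ne0,\qquad\mathcal L_{i+1}(d)\neq0. \tag{14}$$
Then $|\mu a-\mu'd|\le2C_3+1$ for some $\mu,\mu'\in\Pi$ with $\mu>0$. As $a\to\infty$ we have $d/a\to1$, so $\mu=\mu'$ once $a$ is large. Hence there are $t_1\geq t_0$, with $t_1\notin\mathcal S$, and a constant $C_4$ such that (14) and $a\geq t_1$ imply $d-a<C_4$.

Choose $j>C_3$ such that $H_i(X^{t_1},B)=0$ for all $i\geq j$. Let $t>t_1$ with $t\notin\mathcal S$, and take a nonzero class in $H_i(X^t,B)$ with $i\geq j$. Let $a$ be the infimum of the levels from which this class comes, and let $d$ be the infimum of the levels at which it vanishes. Then $a,d\in\mathcal S$ and $t_1\le a<t<d$.

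The map on $H_i(\cdot,B)$ fails to be onto across $a$, and fails to be injective across $d$. So $\mathcal L_i(a)\neq0$ and $\mathcal L_{i+1}(d)\neq0$. Lemma 5 gives $d\le a+1+L(a+1)$. Thus (14) holds, and $d<t+C_4$.

It follows that $H_i(X^t,B)\to H_i(X^{t+C_4},B)$ is zero for all $i\geq j$. As in (10),
$$b_j(t)\le\sum_{a\in\mathcal S\cap[t,\,t+C_4]}\dim\mathcal L_*(a).$$
So $b_j$ is bounded, contradicting Proposition 8.

**The case $N=2$.** The manifold $Q$ retracts onto $\overline{D'}\setminus\{z_1,\dots,z_\nu\}$, so each loop has a winding number about $z_1$. Let $k$ be large and odd, and put $t=k\ell+\delta/2$.

Here $\lambda_k=0$. The class $\Psi(\Theta)$ of Lemma 7 is a locally constant function on $X^t$. It vanishes on $B$, and it equals $1$ on a $k$-fold circle far out in $\mathcal E_1$. So this circle cannot be joined to $B$ in $X^t$. By Lemma 5, it can be joined to $B$ in $X^{t+L(t)}$.

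The deformation lemma therefore yields a Palais–Smale sequence of winding number $k$ with $\sqrt M\to A_k\in[t,t+L(t)]$. By Lemma 2, a sequence of this winding number could escape only into $\mathcal E_1$, and only at the level $k\ell<t$. Hence there is a critical point with winding number $k$ and action $A_k$.

The ratio of action to winding number is unchanged by iteration. Since $A_k/k>\ell$ and $A_k/k\to\ell$, this ratio takes infinitely many values. So $\mathcal P$ is infinite. ∎

### Proposition C

Hypotheses (H1) and (H2) hold, and $W\to-\alpha b$ at the origin. Put $\epsilon=h+mc^2\in(0,mc^2)$. If $\epsilon>\alpha b$, Theorem A applies.

Suppose $\epsilon\le\alpha b$, and put $v=\alpha e^{-br}$. Then $bv\geq\epsilon e^{-br}\geq\epsilon(1-br)$. Since $c^2r^2F=(v+\epsilon r)^2-m^2c^4r^2$, we obtain
$$\tfrac{c^2}2(r^2F)'=(\epsilon^2-m^2c^4)\,r+v\,\big(\epsilon(1-br)-bv\big)<0 .$$
After a change of time, solutions of energy $h$ satisfy $\ddot y=\frac12\nabla F$ and $|\dot y|^2=F$ in the Euclidean metric. Hence
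$$\frac d{d\tau}\langle y,\dot y\rangle=\frac{(r^2F)'}{2r}<0,$$
and no solution is periodic. ∎
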